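\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\G}{\mathbf{G}}
\newcommand{\Levi}{\mathbf{L}}
\newcommand{\Hb}{\mathbf{H}}
\newcommand{\Para}{\mathbf{P}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Zb}{\mathbf{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Gt}{\tilde{G}}
\newcommand{\Lt}{\tilde{L}}
\newcommand{\Nt}{\tilde{N}}
\newcommand{\Mt}{\tilde{M}}
\newcommand{\Cen}{\mathrm{C}}
\newcommand{\Hc}{\mathrm{H}}
\newcommand{\opp}{\mathrm{opp}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
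\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{The Bonnaf\'e--Dat--Rouquier equivalence by cyclic steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and uniform proof that the bimodule in the Jordan decomposition of Bonnaf\'e, Dat and Rouquier extends to the stabilizer of the Lusztig series. The bimodule is a tensor product of factors each of which only has to be extended across a cyclic quotient. This yields a theorem of Ruhstorfer, now for all connected reductive groups and all non-defining primes. We also determine the parabolic subgroups for which the cohomology complex extends: they always exist, but the choice matters.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $\G$ is a connected reductive group over $\mathbb{F}_q$ with Frobenius endomorphism $F$, and $(\G^*,F^*)$ is dual to $(\G,F)$. We fix a prime $\ell\nmid q$ and a large enough $\ell$-modular system $(\cO,K,k)$ as in \cite[Section 2.A]{BDR}, allowing ourselves to replace $K$ by a finite extension. Given a semisimple $\ell'$-element $s\in\G^{*F^*}$, let $\Levi^*$ be the smallest Levi subgroup containing $\Cen^\circ_{\G^*}(s)$, and let $\Levi\subseteq\G$ be an $F$-stable Levi subgroup dual to it. Write $G=\G^F$ and $L=\Levi^F$, and let $e_s^G$ and $e_s^L$ be the central idempotents of $\cO G$ and $\cO L$ attached to $s$. If $N$ is the stabilizer of $e_s^L$ in $\mathrm{N}_G(\Levi)$, then $N/L$ is an abelian $\ell'$-group \cite[Section 7.A]{BDR}.

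A parabolic subgroup with Levi decomposition $\Para=\Levi\U$ gives a Deligne--Lusztig variety $\Y_\U^\G$, say of dimension $d$. We are concerned with the $\cO G$-$\cO L$-bimodule and the complex of bimodules
\[
M_\U:=\Hc^d_c(\Y_\U^\G,\cO)e_s^L,\qquad C_\U:=G\Gamma_c(\Y_\U^\G,\cO)^{\mathrm{red}}e_s^L .
\]
Bonnaf\'e, Dat and Rouquier \cite[Theorem 7.7]{BDR} stated that both extend from $L$ to $N$ and then give equivalences between $\cO Ge_s^G$ and $\cO Ne_s^L$. Their construction of the extension is incomplete when $N/L$ is not cyclic. Ruhstorfer \cite[Theorem 2]{Ru} treats simple groups $\G$ under the hypothesis that $N/L$ is cyclic or $\ell\nmid q^2-1$. For this he classifies the relevant elements $s$ in type $D$ and computes with Chevalley generators. Recent applications still assume that the extension exists or that $N/L$ is cyclic \cite{EEKLS}, or pass to a group extension with $\ell'$-kernel \cite[Section 6]{HZZ}.

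We show here that it is enough to know that $N/L$ is an abelian $\ell'$-group. Fix a regular embedding $\G\hookrightarrow\tilde\G$ and put $\Gt=\tilde\G^F$, $\Lt=(\Levi\,\mathrm{Z}(\tilde\G))^F$ and $\Nt=N\Lt$. We view bimodules as modules for direct products through $(a,b)m=amb^{-1}$, and write $\Delta J=\{(x,x)\mid x\in J\}$. Consider the groups
\[
\cX:=(G\times 1)\rtimes\Delta\Lt\ \supseteq\ G\times L,\qquad
\cY:=(G\times 1)\rtimes\Delta\Nt\ \supseteq\ G\times N .
\]
Conjugation by $\Lt$ preserves $\Y_\U^\G$, so $M_\U$ is an $\cO\cX$-module.

\begin{proposition}\label{ext}
The $\cO\cX$-module $M_\U$ extends to an $\cO\cY$-module.
\end{proposition}

The idea is that a finite abelian group acts on each of its irreducible real representations through a cyclic quotient. Decomposing the cocharacter space of $\mathrm{Z}^\circ(\Levi)$ therefore gives a chain of Levi subgroups from $\G$ down to $\Levi$ such that, at each step, only a cyclic quotient of $N$ moves the parabolic subgroup. The bimodule of each step extends, and $M_\U$ is their tensor product. For a related use of a geometric action followed by a cyclic extension, in the context of field and graph automorphisms, see \cite{Ru2}.

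In the next theorem, \emph{balanced} refers to a condition on the dimensions of fixed point varieties, given in Definition \ref{balanced}.

\begin{theorem}\label{final}
Let $\G$ be any connected reductive group and $\ell$ any prime not dividing $q$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every $\Para$, the bimodule $M_\U$ extends to an $\cO G$-$\cO N$-bimodule $M'$ which induces a Morita equivalence between $\cO Ge_s^G$ and $\cO Ne_s^L$.
\item One can always choose $\Para$ so that $\U$ is balanced. The complex $C_\U$ extends to a complex of $\cO G$-$\cO N$-bimodules if and only if $\U$ is balanced.
\item If $\U$ is balanced, then $C_\U$ has an extension $C$ with $\Hc^d(C)\cong M'$ and the following properties. The condition $bC\cong Cb'$ defines a unique bijection $b\mapsto b'$ from the blocks of $\cO Ge_s^G$ to those of $\cO Ne_s^L$. Between $\cO Gb$ and $\cO Nb'$, the complex $bCb'$ induces a splendid Rickard equivalence and $\Hc^d(bCb')$ induces a Morita equivalence. Moreover, $bCb'$ identifies the Brauer categories of $b$ and $b'$, and these blocks have a common defect group.
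\end{enumerate}
\end{theorem}

No condition on $\Para$ appears in \cite[Theorem 7.7]{BDR} or \cite[Theorem 2]{Ru}. However, the assertion that $C_\U$ extends is false if it is read as applying to every $\Para$: Example \ref{example} has $\G=\mathrm{SL}_8$, cyclic $N/L$ and $\ell\nmid q^2-1$. Theorem \ref{final} proves all the conclusions of \cite[Theorem 2]{Ru} for exactly those $\Para$ for which they can hold. Because of this point we prove the passage from the bimodule to the complex in full, instead of quoting it from \cite{BDR}.

\section*{Notation}

We collect the facts on Deligne--Lusztig varieties that we use. None of them depends on the extension argument \cite[Proposition 7.3]{BDR}.

Let $\Levi\subseteq\Hb'\subseteq\Hb$ be $F$-stable Levi subgroups of $\G$, with groups of fixed points $H'$ and $H$, and let $\Hb'\V$ be a Levi decomposition of a parabolic subgroup of $\Hb$. Put
\[
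\Y_\V^\Hb=\{g\V\in\Hb/\V\mid g^{-1}F(g)\in\V F(\V)\},\qquad
M_\V^\Hb=\Hc_c^{\dim\Y_\V^\Hb}(\Y_\V^\Hb,\cO)e_s^{H'}.
\]
Suppose that $J\leq\Nt$ normalizes $\Hb$, $\Hb'$ and $\V$. As $J$ fixes the rational series of $L$ labelled by $s$, it fixes that of $H'$ as well. Hence $(H\times H')\Delta J$ acts on $M_\V^\Hb$, through $(a,b)\cdot g\V=agb^{-1}\V$. Since $\Cen^\circ_{\Hb^*}(s)\subseteq\Hb'^*$, the following statements hold.

\begin{enumerate}[label=\textup{(\Alph*)},leftmargin=*,itemsep=4pt]
\item\label{A} \emph{Concentration} \cite[Theorems 11.4 and 11.7]{BR}. The only cohomology of $R\Gamma_c(\Y_\V^\Hb,\cO)e_s^{H'}$ is $M_\V^\Hb$. This bimodule is projective on each side, and $e_s^H$ acts on it as the identity.

\item\label{B} \emph{Transitivity} \cite[Theorem 7.9]{CE}, \cite[Section 3.3]{BR}. Let $\Hb''\V'$ be a parabolic subgroup of $\Hb'$ with $F$-stable Levi complement $\Hb''\supseteq\Levi$. Multiplication identifies $\Y_\V^\Hb\times_{H'}\Y_{\V'}^{\Hb'}$ with $\Y_{\V\V'}^\Hb$. By \ref{A} and the K\"unneth formula,
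\[
M_\V^\Hb\otimes_{\cO H'}M_{\V'}^{\Hb'}\cong M_{\V\V'}^\Hb .
\]
This isomorphism is $\Delta\Lt$-equivariant, because multiplication commutes with conjugation.

\item\label{C} \emph{Independence} \cite[Theorem 1.3 and Section 6.A]{BDR}. Let $\Hb'\W$ be a second parabolic subgroup of $\Hb$, with $\W$ also normalized by $J$. Then $M_\V^\Hb\cong M_\W^\Hb$ as modules for $(H\times H')\Delta J$.

To see the equivariance under $J$, recall how the isomorphism is constructed. Let $\Y_{\V,\W}$ be the variety of pairs $(g\V,h\W)\in\Hb/\V\times\Hb/\W$ with $g^{-1}h\in\V\W$ and $h^{-1}F(g)\in\W F(\V)$. Let $\Y^{\mathrm{cl}}_{\V,\W}$ be the closed subvariety where $g\V\in\Y_\V^\Hb$. In the diagram
\[
\Y_\V^\Hb\leftarrow\Y^{\mathrm{cl}}_{\V,\W}\hookrightarrow\Y_{\V,\W}\rightarrow\Y_{\W,F(\V)}\hookleftarrow\Y^{\mathrm{cl}}_{\W,F(\V)}\rightarrow\Y_\W^\Hb
\]
the outer maps are the first projections and the middle map is $(x,y)\mapsto(y,F(x))$. It is proved in \cite{BDR} that each map induces an isomorphism on $\Hc_c^*(-,\cO)e_s^{H'}$, up to a shift in degree. All five maps commute with conjugation by $J$.

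\item\label{D} \emph{Connected centre} \cite[Lemma 7.4]{BDR}, \cite[Theorem B$'$]{BR}. There is a central idempotent $e$ of $\cO\Lt$ with two properties. Its conjugates ${}^ne$, for $n\in N/L$, are pairwise orthogonal with sum $e_s^L$. The bimodule $\Hc^d_c(\Y_\U^{\tilde\G},\cO)e$ induces a Morita equivalence between $\cO\Gt e_s^G$ and $\cO\Lt e$.

\item\label{E} \emph{Brauer quotients.} The terms of $C_\U$ are $\ell$-permutation modules whose indecomposable summands have vertices in $\Delta L$. For an $\ell$-subgroup $Q\leq L$, the complex $\Br_{\Delta Q}(C_\U)$ is homotopy equivalent to $G\Gamma_c(\Y_{\Cen_\U(Q)}^{\Cen_\G(Q)},k)\,\mathrm{br}_Q(e_s^L)$ \cite[Proposition 3.4 and Corollary 3.8]{BDR}. Its cohomology vanishes outside the degree
\[
d_Q:=\dim\Y_{\Cen_\U(Q)}^{\Cen_\G(Q)}=\dim\Cen_\U(Q)-\dim\Cen_{\U\cap F(\U)}(Q).
\]
This vanishing is recorded at the start of the proof of \cite[Theorem 7.6]{BDR}. It combines \cite[Proposition 4.11 and Theorem 4.14]{BDR} with \cite[Theorem 11.7]{BR}.
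\end{enumerate}

\begin{definition}\label{balanced}
We call $\U$ \emph{balanced} if $d_{{}^nQ}=d_Q$ for all $n\in N$ and all $\ell$-subgroups $Q\leq L$ such that $\Br_{\Delta Q}(C_\U)$ is not acyclic.
\end{definition}

\section*{Choosing the parabolic subgroup}

Let $\Zb=\mathrm{Z}^\circ(\Levi)$ and $E=X_*(\Zb)\otimes\mathbb{R}$. The endomorphism $F$ acts on $E$ as $q\phi$ with $\phi$ of finite order, and $\phi$ commutes with the action of $\Nt/\Lt\cong N/L$. Together they generate a finite abelian subgroup $\Gamma$ of $\mathrm{GL}(E)$. Decompose
\[
E=E_1\oplus\dots\oplus E_r
\]
into irreducible $\mathbb{R}\Gamma$-modules. Each $E_i$ is a line on which $\Gamma$ acts by signs or a plane on which it acts by rotations. So if $\Nt_i\supseteq\Lt$ is the kernel of the action of $\Nt$ on $E_i$, then \emph{$\Nt/\Nt_i$ is a cyclic $\ell'$-group}.

Let $\Phi$ be the set of non-zero weights of $\Zb$ on $\operatorname{Lie}\G$, a $\Gamma$-stable set of linear forms on $E$. For $\alpha\in\Phi$ let $i(\alpha)$ be the least $i$ such that $\alpha$ is non-zero on $E_i$. This number is constant on $\Gamma$-orbits. Choose $v_i\in E_i$ such that $\alpha(v_i)\neq0$ whenever $i(\alpha)=i$, and write $\alpha>0$ or $\alpha<0$ according to the sign of $\alpha(v_{i(\alpha)})$.

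We take root subgroups with respect to any maximal torus of $\Levi$. Let $\G_i$ be generated by $\Levi$ and the root subgroups whose weight $\alpha\in\Phi$ satisfies $i(\alpha)>i$. Let $\U_i$ be generated by the root subgroups with $i(\alpha)=i$ and $\alpha>0$. Then
\[
\G=\G_0\supseteq\G_1\supseteq\dots\supseteq\G_r=\Levi
\]
is a chain of $F$-stable Levi subgroups normalized by $\Nt$, and $\G_i\U_i$ is the parabolic subgroup of $\G_{i-1}$ defined by $v_i$. Since $\Nt_i$ fixes $v_i$, it normalizes $\U_i$. The product $\U_1\cdots\U_r$ is the unipotent radical of a parabolic subgroup of $\G$ with Levi complement $\Levi$, and its weights are the $\alpha>0$.

The following lemma is needed only for the complex. Its count of sign changes is modelled on the length formula of He and Nie for chambers in good position \cite{HN}.

\begin{lemma}\label{good}
The group $\U=\U_1\cdots\U_r$ is balanced.
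\end{lemma}

\begin{proof}
Let $Q\leq L$ be an $\ell$-subgroup, and let $m_\alpha(Q)$ be the multiplicity of $\alpha\in\Phi$ in the Lie algebra of the reductive group $\Cen^\circ_\G(Q)\supseteq\Zb$. This group is $F$-stable, so $m_{\phi\alpha}(Q)=m_\alpha(Q)$. The number $d_Q$ is the sum of the $m_\alpha(Q)$ over all $\alpha$ with $\alpha>0>\phi\alpha$.

Let $\theta_i\in[0,\pi]$ be the angle through which $\phi$ rotates $E_i$, where $\theta_i\in\{0,\pi\}$ if $E_i$ is a line. Fix $\alpha$ and put $i=i(\alpha)$. The sign of $\phi^j\alpha$ is that of $\alpha(\phi^{-j}v_i)$. As $j$ increases, $\phi^{-j}v_i$ moves round the origin in steps of $\theta_i$ and never lies in $\ker\alpha$. It therefore passes from the positive to the negative side of $\ker\alpha$ once per full turn. So the proportion of elements $\beta$ in the $\phi$-orbit of $\alpha$ with $\beta>0>\phi\beta$ is $\theta_i/2\pi$, and
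\[
d_Q=\frac{1}{2\pi}\sum_{\alpha\in\Phi}m_\alpha(Q)\,\theta_{i(\alpha)} .
\]
For $n\in N$ we have $m_{n\alpha}({}^nQ)=m_\alpha(Q)$ and $i(n\alpha)=i(\alpha)$. Hence $d_{{}^nQ}=d_Q$.
\end{proof}

\section*{Representation theory}

The only extension criterion we need is the familiar one, see \cite[Lemma 10.2.13]{Rou}.

\begin{lemma}\label{cyclic}
Let $X\trianglelefteq Y$ be finite groups with $Y/X$ cyclic of order $m$ prime to $\ell$. Then every $Y$-stable $\cO X$-lattice extends to $Y$.
\end{lemma}

\begin{proof}
Let $yX$ generate $Y/X$, and choose an $\cO$-linear automorphism $\tau$ of the lattice with $\tau x\tau^{-1}={}^yx$ for $x\in X$. Then $u=y^{-m}\tau^m$ commutes with $X$ and with $\tau$. As $\cO$ is large enough, Hensel's lemma gives $w\in\cO[u]$ with $w^m=u$. Let $y$ act as $\tau w^{-1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ext}]
By \ref{C} with $J=\Lt$ we may assume that $\U=\U_1\cdots\U_r$. Put $G_i=\G_i^F$ and $M_i=M_{\U_i}^{\G_{i-1}}$. By \ref{B} there is an isomorphism of $\cO\cX$-modules
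\begin{equation}\label{tensor}
M_\U\cong M_1\otimes_{\cO G_1}M_2\otimes_{\cO G_2}\dots\otimes_{\cO G_{r-1}}M_r .
\end{equation}
Since $\Nt_i$ normalizes $\U_i$, the factor $M_i$ is a module for the first of the groups
\[
\cX_i:=(G_{i-1}\times G_i)\Delta\Nt_i\ \trianglelefteq\ \cY_i:=(G_{i-1}\times G_i)\Delta\Nt .
\]
For $n\in\Nt$, conjugation by $n$ identifies the twisted $\cO\cX_i$-module ${}^{(n,n)}M_i$ with $M_{{}^n\U_i}^{\G_{i-1}}$. The latter is isomorphic to $M_i$ by \ref{C} with $J=\Nt_i$. Thus $M_i$ is $\cY_i$-stable. The group $\cY_i/\cX_i$ is a quotient of the cyclic $\ell'$-group $\Nt/\Nt_i$, so $M_i$ extends to $\cY_i$ by Lemma \ref{cyclic}.

Choose any such extension for each $i$, and let $\Delta\Nt$ act on the right hand side of \eqref{tensor} by
\[
(n,n)(m_1\otimes\dots\otimes m_r)=(n,n)m_1\otimes\dots\otimes(n,n)m_r .
\]
This is well defined, because $(n,n)$ twists the actions of $G_i$ on $M_i$ and on $M_{i+1}$ by the same automorphism $g\mapsto{}^ng$. It twists the left action of $G=G_0$ in the same way, and it extends the action of $\Delta\Lt$. We have thus extended the action of $\cX$ to $(G\times1)\rtimes\Delta\Nt=\cY$.
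\end{proof}

\section*{Proof of Morita equivalence}

As in \cite[Section 7.C]{BDR}, we descend from $\tilde\G$. The descent is the graded argument of Marcus \cite{Marcus}, see also \cite[Section 1]{Ru2}.

\begin{proof}[Proof of Theorem \ref{final}\textup{(a)}]
Let $M'$ be an $\cO\cY$-module extending $M_\U$. By \ref{A} it is projective over $\cO G$, and also over $\cO N$ because $\ell\nmid[N:L]$. Put $\Mt=\Ind_\cY^{\Gt\times\Nt}M'$. The variety $\Y_\U^{\tilde\G}$ is the disjoint union of the translates $g\Y_\U^\G$ for $g\in\Gt/G$. Hence
\[
\Res_{\Gt\times\Lt}\Mt\cong\Ind_\cX^{\Gt\times\Lt}M_\U\cong\Hc^d_c(\Y_\U^{\tilde\G},\cO)e_s^L .
\]
With $e$ as in \ref{D} we have
\[
\Mt=\bigoplus_{n\in N/L}\Mt en\cong\Mt e\otimes_{\cO\Lt e}e\cO\Nt .
\]
The first tensor factor induces a Morita equivalence by \ref{D}. So does the second, since $e\cO\Nt e=\cO\Lt e$ and $\cO\Nt e\cO\Nt=\cO\Nt e_s^L$. Thus $\Mt$ induces a Morita equivalence between $\cO\Gt e_s^G$ and $\cO\Nt e_s^L$.

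These two algebras are graded by $\Gt/G\cong\Nt/N$. So is the bimodule
\[
\Mt\cong\cO\Gt\otimes_{\cO G}M'\cong M'\otimes_{\cO N}\cO\Nt,
\]
whose identity component is $M'$. The isomorphism $\cO\Nt e_s^L\to\End_{\cO\Gt}(\Mt)^\opp$ respects the gradings. Its identity component is the natural map $\cO Ne_s^L\to\End_{\cO G}(M')^\opp$, which is therefore bijective. In the same way $\cO Ge_s^G\to\End_{(\cO N)^\opp}(M')$ is bijective. Being projective on both sides, $M'$ induces a Morita equivalence.
\end{proof}

\section*{Proof of Rickard equivalence}

Following \cite[Section 7.D]{BDR}, we find $C$ as a summand of an induced complex. Balance is what makes this induced complex an endosplit resolution in the sense of Rickard \cite[Section 7]{Rickard}, compare \cite[Proposition 3.3]{Miller}. We use the following general fact \cite[Lemma A.3]{BDR}, which goes back to Bouc. It passes from $k$ to $\cO$ because homomorphisms between $\ell$-permutation modules lift.

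\begin{lemma}\label{bouc}
Let $X$ be a finite group and $D$ a bounded complex of $\ell$-permutation $\cO X$-modules. If $\Br_R(D)$ has cohomology only in degree $0$ for every $\ell$-subgroup $R\leq X$, then $D$ is homotopy equivalent to $\Hc^0(D)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{final}\textup{(b)} and \textup{(c)}]
A balanced $\U$ exists by Lemma \ref{good}. If $C_\U$ extends to $G\times N$, then the action of $(n,n)$ identifies $\Br_{\Delta Q}(C_\U)$ with $\Br_{\Delta({}^nQ)}(C_\U)$, so $\U$ is balanced by \ref{E}. From now on assume that $\U$ is balanced.

\smallskip
\emph{The extension.} Put $I=\Ind_{G\times L}^{G\times N}C_\U$. The restriction
\[
\Res_{G\times L}I=\bigoplus_{n\in N/L}{}^{(n,n)}C_\U
\]
has no non-zero contractible summand. Let $R$ be an $\ell$-subgroup of $G\times N$. By \ref{E}, $\Br_R(I)=0$ unless $R$ is conjugate to $\Delta Q$ for some $Q\leq L$. In that case $\Br_R(I)\cong\bigoplus_n\Br_{\Delta({}^nQ)}(C_\U)$ has cohomology in at most one degree, as $\U$ is balanced. Hence $\Br_R(\End^\bullet_\cO(I))\cong\End_k^\bullet(\Br_R(I))$ has cohomology only in degree $0$. By Lemma \ref{bouc} and \ref{A},
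\begin{equation}\label{split}
\End^\bullet_\cO(I)\simeq\End_\cO(\Hc^d(I))\quad\text{in }\mathrm{Ho}^b(\cO[G\times N]).
\end{equation}
Take fixed points under a subgroup $J\leq G\times N$. For any direct summands $I_1,I_2$ of $\Res_JI$ we find that $\Hc^d$ induces an isomorphism
\begin{equation}\label{hom}
\Hom_{\mathrm{Ho}^b(\cO J)}(I_1,I_2)\cong\Hom_{\cO J}(\Hc^d(I_1),\Hc^d(I_2)).
\end{equation}
In particular, an acyclic summand of $I$ is contractible and hence zero.

Since $\ell\nmid[N:L]$, the bimodule $M'$ is a direct summand of $\Ind_{G\times L}^{G\times N}M_\U=\Hc^d(I)$. By \eqref{hom} and lifting of idempotents, $M'\cong\Hc^d(C)$ for a direct summand $C$ of $I$. Now $\Res_{G\times L}C$ and $C_\U$ are summands of $\Res_{G\times L}I$ with isomorphic cohomology. By \eqref{hom} they are homotopy equivalent. Having no non-zero contractible summands, they are isomorphic. This proves (b).

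\smallskip
\emph{The equivalence.} Put $A=\cO Ge_s^G$ and $B=\cO Ne_s^L$. The acyclic summand $(1-e_s^G)C$ is zero, so $C$ is a complex of $A$-$B$-bimodules. By \ref{E} its terms are summands of sums of bimodules $\cO G\otimes_{\cO Q}\cO N$ with $Q\leq L$. Thus $C$ is splendid and its terms are projective on each side. Let $C^\vee$ be its $\cO$-dual, and let $D$ be the cone of the natural map
\[
A\to\End^\bullet_{B^\opp}(C)\cong C\otimes_BC^\vee .
\]
We have $\End_{B^\opp}(M')=A$ by (a). Taking $(1\times N)$-fixed points in \eqref{split} therefore shows that $D$ is contractible over $\Delta G$.

The terms of $D$ are summands of sums of permutation modules on the $(G\times G)$-sets $G$ and $G\times_QN\times_{Q'}G$, with $Q,Q'\leq L$. Multiplication maps these sets to $G=(G\times G)/\Delta G$, so the terms are relatively $\Delta G$-projective. Consequently the last non-zero differential of $D$, which is split surjective over $\Delta G$, splits over $G\times G$. By induction on the length, $D$ is contractible. That is, $C\otimes_BC^\vee\simeq A$.

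The other side follows formally, as in \cite[Theorem 2.1]{Rickard}. The adjunction maps $B\to C^\vee\otimes_AC\to B$ are isomorphisms on $\Hc^0$ by (a), so $C^\vee\otimes_AC\cong B\oplus Z$ for some complex $Z$. From $C\otimes_BC^\vee\simeq A$ we get $(B\oplus Z)\otimes_B(B\oplus Z)\simeq B\oplus Z$. The Krull--Schmidt theorem forces $Z\simeq0$. So $C$ induces a splendid Rickard equivalence between $A$ and $B$.

\smallskip
\emph{Blocks.} By (a) there is a unique bijection of blocks with $bM'\cong M'b'$. For a block $c\neq b'$ of $B$, the summand $bCc$ is acyclic and hence zero. Thus $bC=bCb'=Cb'$, and applying $\Hc^d$ shows that no other bijection has this property. Both equivalences restrict to $b$ and $b'$. Finally, a splendid Rickard equivalence between a block of $G$ and a block of a subgroup gives a common defect group, together with an isomorphism of the Brauer categories below suitable maximal Brauer pairs. This is Puig's theorem \cite[Theorem 19.7]{Puig}, in the form given in \cite[Section 1.6]{Ru2}.
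\end{proof}

We finish by showing that the choice of $\Para$ matters.

\begin{example}\label{example}
Take $\G=\mathrm{SL}_8$ split, $q=13$ and $\ell=5$, so that $\ell\nmid q^2-1$. Let $x,y\in\mathbb{F}_{q^4}^\times$ have orders $17$ and $5$. Each has four distinct conjugates over $\mathbb{F}_q$. Embed $\mathbb{F}_{q^4}^\times\times\mathbb{F}_{q^4}^\times$ in $\mathrm{GL}_8(q)$, and let $s$ be the image of $(x,-x)$ in $\mathrm{PGL}_8(q)$. The eight eigenvalues of $(x,-x)$ are distinct. So $\Levi$ is a torus, and $L$ consists of the pairs of determinant $1$. Exchanging the two factors fixes $s$, so the block permutation matrix $n$ which does this lies in $N$. The group $N/L$ is cyclic, as always for $\mathrm{SL}_8$.

The Borel subgroups containing $\Levi$ correspond to the orderings of its eight eigenlines, which $F$ permutes in two $4$-cycles. Order them so that $F$ acts as $(1,2,3,4)(5,7,6,8)$, where the first four lines belong to the first factor. The two cycles have $3$ and $5$ inversions.

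Let $Q=\langle(1,y)\rangle\leq L$. The roots of $\Cen_\G(Q)$ are those of the first factor $\mathrm{GL}_4$, and the roots of $\Cen_\G({}^nQ)$ are those of the second. Hence $d_Q=3$ and $d_{{}^nQ}=5$. By \ref{E}, the Euler characteristic of $\Br_{\Delta Q}(C_\U)$ is $|L|_\ell$ times the degree of a Deligne--Lusztig character of $\Cen_G(Q)$, so it is non-zero. Thus $\U$ is not balanced, and $C_\U$ does not extend to $G\times N$.
\end{example}

\end{document}
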